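\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\Xscr{\mathscr{X}}
\def\Mscr{\mathscr{M}}
\def\Fpbar{\overline{\FF}_p}
\newcommand{\rpot}[1]{(\!(#1)\!)}
\newcommand{\rt}[1]{\langle #1\rangle}

\title{Wild Orbicurves and Common Galois Covers of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

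\begin{abstract}
It is an open question whether any two smooth projective curves of genus at least two over $\Fpbar$ have a common finite \'etale cover. In this paper we show, for every $p$, that the answer is negative if the cover is required to be Galois over both curves. We also extend to characteristic $p>8g-5$ the parts of Mochizuki's finiteness and genericity theorems that concern correspondences with a core. These results are deduced from new bounds for wild hyperbolic orbicurves, among them a sharp bound for the characteristic in the spirit of Roquette's theorem. Correspondences without a core are not treated.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic zero, a smooth projective curve $C$ of genus $g\geqslant 2$ shares a finite \'etale cover with only finitely many curves of a given genus. This is a theorem of Mochizuki \cite{Moc}. Its proof separates the \'etale correspondences $C\leftarrow D\to C'$ into two kinds. Those with a \emph{core}, meaning that $k(C)\cap k(C')\neq k$, come from a hyperbolic orbicurve covered by both $C$ and $C'$, and their degree is controlled by Hurwitz' bound. The others are arithmetic by a theorem of Margulis. In characteristic $p$ both halves of this argument break down, and over $\Fpbar$ the opposite behaviour has been proposed. Bogomolov and Tschinkel \cite{BT} conjectured that $C$ has an \'etale cover dominating any given curve, and proved this for hyperelliptic $C$ and $p\geqslant5$. A stronger question, which has been advertised by Litt, asks whether any two curves of genus at least two over $\Fpbar$ have a common finite \'etale cover.

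Correspondences without a core in characteristic $p$ were studied by Krishnamoorthy \cite{Kri}. In this paper, we treat those with a core. Two curves are related by such a correspondence if and only if they have a common \'etale cover which is Galois over both (\emph{cf.}~Lem.~\ref{lem-core}). The difficulty is that a wild hyperbolic orbicurve may have arbitrarily small canonical degree. The known bounds for automorphism groups \cite{Roq,Sti} do not remedy this, since they involve the genus of the common cover, over which we have no control. We work instead with the local ramification data alone, and obtain the following answer.

\begin{thm}[\emph{cf.}~Cor.~\ref{cor-main}]\label{thm-intro-main}
For every prime $p$ there is an infinite set of smooth projective curves of genus two over $\Fpbar$, no two of which have a common finite \'etale cover that is Galois over both.
\end{thm}

We stress that this settles only the Galois form of the question. The unrestricted question and the conjecture of Bogomolov and Tschinkel remain open; see \S\ref{sect-other}.

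\subsection*{Results on wild orbicurves}
In the following let $k$ be an algebraically closed field of characteristic $p>0$. To an orbicurve $\Xscr$ over $k$ we attach an integer $c(\Xscr)$, its \emph{index}. It is the canonical degree of $\Xscr$ multiplied by the least common multiple of the orders of its inertia groups. (See \S\ref{ssect-orbicurves} for the definitions.) A hyperbolic orbicurve covered by a curve of genus $g$ has index at most $2g-2$.

\begin{thm}[\emph{cf.}~Thm.~\ref{thm-char}, Rmk.~\ref{rmk-sharp}]
Every wild hyperbolic orbicurve $\Xscr$ satisfies $p\leqslant 4c(\Xscr)+3$. Equality occurs for every prime $p\geqslant 7$ with $p\equiv 3 \bmod 4$.
\end{thm}

In small characteristic we bound the tame part of the ramification in terms of the index. For index at most two we also bound the wild part, up to one family which is detected by the Cartier operator. Altogether we obtain the following.

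\begin{thm}[\emph{cf.}~Thm.~\ref{thm-degree}]
Let $g\geqslant 2$. There are a constant $A=A(p,g)$ and a dense open substack $U_g\subset\Mscr_g$ with the following property. Let $f\colon C\to\Xscr$ be a cover of a hyperbolic orbicurve by a curve of genus $g$.
\begin{enumerate}
\item If $p>8g-5$, then $\Xscr$ is tame and $\deg f\leqslant 84(g-1)$.
\item The prime-to-$p$ part of $\deg f$ is at most $A$.
\item If $C\in U_g(k)$ and $c(\Xscr)\leqslant 2$, then $\deg f\leqslant A$.
\end{enumerate}
\end{thm}

When $f$ is Galois, the first statement follows from the work of Roquette \cite{Roq}, and a bound for $\deg f$ in every characteristic is due to Stichtenoth \cite{Sti}. The point here is that $f$ need not be Galois. Our initial division into cases is the one that these authors use.

\subsection*{Correspondences with a core}
We call two curves \emph{Galois commensurable} if they have a common connected finite \'etale cover which is Galois over both.

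\begin{thm}[\emph{cf.}~Thm.~\ref{thm-finite}]
Let $C$ be a curve of genus $g\geqslant2$ and let $g'\geqslant 2$. Assume that $p>8g-5$, or that $C\in U_g(k)$ and $\gcd(g-1,g'-1)=1$. Then only finitely many curves of genus $g'$ are Galois commensurable with $C$.
\end{thm}

\begin{thm}[\emph{cf.}~Thm.~\ref{thm-general}, Cor.~\ref{cor-aut}]
Let $g\geqslant 3$ and $p>8g-5$. Outside a closed substack of $\Mscr_g$ of dimension at most $2g-1$, a curve $C$ covers no hyperbolic orbicurve other than itself. For such $C$, every Galois \'etale cover $D\to C$ satisfies $\Aut(D)=\Gal(D/C)$.
\end{thm}

These are the counterparts for correspondences with a core of Theorems~A and~B in \cite{Moc}. Note that the exceptional locus is closed. A countable union of proper closed subsets would give no information over $\Fpbar$.

\section{Ramification breaks}\label{sect-local}

\subsection{Setup}\label{ssect-setup}
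Let $K=k\rpot{\pi}$ and let $L/K$ be a finite Galois extension with group $G$ and lower ramification groups $G_j$. We assume that $P\coloneqq G_1$ is non-trivial, and set
\[
q\coloneqq|P|,\qquad m\coloneqq[G:P],\qquad \delta\coloneqq\sum_{j\geqslant 1}(|G_j|-1).
\]
The exponent of the different of $L/K$ is $mq-1+\delta$. We denote by $b_1<\dots<b_s$ the positive lower breaks, and write
\[
P_j\coloneqq G_{b_j},\qquad P_{s+1}\coloneqq 1,\qquad N_j\coloneqq[P:P_{j+1}],\qquad Q\coloneqq N_1 .
\]
With $b_0=u_0=0$ and $N_0=1$, the upper breaks $u_j$ of the extension $L/L^P$ are given by $u_{j+1}=u_j+(b_{j+1}-b_j)/N_j$. We have
\begin{equation}\label{eq-delta}
\delta=\sum_{j=1}^s(b_j-b_{j-1})(|P_j|-1)=\sum_{j=1}^s b_j(|P_j|-|P_{j+1}|)=qu_s-b_s .
\end{equation}

Recall from \cite[Ch.~IV, \S2]{Ser} that $P_j/P_{j+1}$ is central in $P/P_{j+1}$. Moreover it embeds into the additive group of $k$, and a generator of $G/P$ acts on it as multiplication by $\zeta^{b_j}$, where $\zeta$ is a primitive $m$-th root of unity. Counting orbits of non-zero elements and using \eqref{eq-delta}, we obtain
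\begin{equation}\label{eq-tame}
m\mid b_j\big([P_j:P_{j+1}]-1\big)\ \text{ for all }j,\qquad\text{and hence}\qquad m\mid\delta .
\end{equation}

For a power $N$ of $p$, we let $\rt N$ denote the smallest power of $p$ whose square is at least $N$. The following congruence is the main tool of this paper.

\begin{lem}\label{lem-congruence}
We have $b_{j+1}\equiv b_j \bmod \rt{N_j}$ for $1\leqslant j<s$, and $\delta\equiv -b_j \bmod\rt{N_j}$ for $1\leqslant j\leqslant s$.
\end{lem}
\begin{proof}
Let $\rho$ be an irreducible complex representation of $P/P_{j+1}$ which is non-trivial on $P_j$. Then $P_j$ acts by scalars, so $\dim\rho$ is a power of $p$ with $(\dim\rho)^2\leqslant N_{j-1}$. Thus $\dim\rho$ divides $N_{j-1}/\rt{N_{j-1}}$. As $\rho$ has no $P_j$-invariants, its Artin conductor over $L^P$ equals $(1+u_j)\dim\rho$. This is an integer by Artin's theorem \cite[Ch.~VI, \S2]{Ser}, so $N_{j-1}u_j\in\rt{N_{j-1}}\ZZ$.

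Since $N/\rt N$ is a non-decreasing function of $N$, we also have $N_ju_j\in\rt{N_j}\ZZ$. Hence $\rt{N_j}$ divides $N_j(u_{j+1}-u_j)=b_{j+1}-b_j$, and $\rt{N_s}$ divides $qu_s=\delta+b_s$. The lemma follows because $\rt{N_j}$ divides $\rt{N_{j+1}}$.
\end{proof}

\subsection{Extensions with first break one}\label{ssect-break-one}
Assume that $b_1=1$, and set $L_1\coloneqq L^{P_2}$ and $w\coloneqq\pi^{-1/m}$. Then $L_1$ is generated over $L^P=k\rpot{1/w}$ by the solutions of the equations $y^p-y=aw$, where $a$ runs through a subgroup of $k$ of order $Q$. Let $E$ be the field which these solutions generate over $k(w)$. It is stable under $G$, and it has genus zero by the Riemann--Hurwitz formula. So we may write $E=k(z)$ and $L_1=k\rpot{1/z}$, with $G$ acting on $z$ by affine transformations. In particular, $P/P_2$ acts by the translations $z\mapsto z+v$, where $v$ runs through a subgroup $V\subset k$ of order $Q$.

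Let $\wp(y)=y^p-y$. Every class in $L_1/\wp(L_1)$ contains a unique polynomial in $z$ whose exponents are all prime to $p$. We call it the \emph{reduced} representative. It is obtained by repeatedly replacing $az^{pj}$ with $a^{1/p}z^j$, and its degree is the break of the corresponding Artin--Schreier character.

The comparison of coefficients in the next lemma is taken from the work of Lehr and Matignon \cite{LM}.

\begin{lem}\label{lem-second-break}
Assume that $b_1=1$, $s\geqslant 2$ and $u_2<2$. Then there is a power $r>1$ of $p$ with $r^2\leqslant Q$ such that $u_2=1+1/r$, or equivalently $b_2=1+Q/r$.
\end{lem}
\begin{proof}
Let $\varphi\in k[z]$ be the reduced representative of a non-trivial character of $P_2/P_3$. It has degree $b_2$. Since $P_2/P_3$ is central in $P/P_3$, we have $\varphi(z+v)-\varphi(z)\in\wp(L_1)$ for all $v\in V$. By Lem.~\ref{lem-congruence} we can write $b_2=1+\ell p^\sigma$ with $\sigma\geqslant1$ and $p\nmid\ell$.

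Suppose that $\ell\geqslant2$. Then $j\coloneqq b_2-p^\sigma$ is prime to $p$ and $pj>b_2$. So the coefficient of $z^j$ in $\varphi(z+v)-\varphi(z)$ vanishes for all $v\in V$. This coefficient is a polynomial in $v$ of degree exactly $p^\sigma$, because $\binom{b_2}{p^\sigma}\equiv\ell\bmod p$. Hence $Q\leqslant p^\sigma$ and $u_2-1=(b_2-1)/Q\geqslant\ell$, contrary to our assumption.

Thus $\ell=1$, and we take $r=Q/p^\sigma$. We have $r>1$ as $u_2<2$. Finally, $\rt Q$ divides $Q/r$ by Lem.~\ref{lem-congruence}, which gives $r^2\leqslant Q$.
\end{proof}

We will have to exclude one particular sequence of breaks in characteristic two.

\begin{lem}\label{lem-41}
Assume that $p=2$, $5\mid m$, $s\geqslant 3$, $(b_1,b_2)=(1,9)$ and $(N_1,N_2)=(16,256)$. Then $b_3\neq41$.
\end{lem}
\begin{proof}
Suppose that $b_3=41$. We first show that $P_2/P_4$ is elementary abelian. Since $u_2=3/2$ is not an integer, the Hasse--Arf theorem gives $P_2=[P,P]P_3$. The group $P/P_4$ is nilpotent of class at most three, so its derived subgroup is abelian, and $P_3/P_4$ is central. Hence $P_2/P_4$ is abelian. As a Galois group over $L_1$ it has the upper breaks $9$ and $9+(41-9)/16=11$. In characteristic $p$, the break of a character of order $p^2$ is at least $p$ times the break of its $p$-th power (\emph{cf.}~\cite{Sch}). So $P_2/P_4$ has no character of order four.

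We use the notation of \S\ref{ssect-break-one}. Choose $\tau\in G$ of order five, and normalise $z$ so that $\tau(z)=\xi z$ for a primitive fifth root of unity $\xi$. Let $W$ be the group of reduced representatives of the characters of $P_2/P_3$. It is stable under $\tau$, and all its non-zero elements have degree $9$. For $\psi\in W$, the element $\sum_{j=0}^4\tau^j\psi\in W$ equals the term of degree $5$ of $\psi$. Therefore this term vanishes.

Now let $\varphi=\sum a_jz^j$ be the reduced representative of a character of $P_2/P_4$ with break $11$. As $P_3/P_4$ is central, the reduced representative of $\varphi(z+v)-\varphi(z)$ lies in $W$ for every $v\in V$. Since $\binom75$ is odd while $\binom95$ and $\binom{11}5$ are even, its coefficient of $z^5$ equals $a_7v^2+(a_{11}v)^{1/2}$. Thus all $16$ elements of $V$ satisfy $a_7^2v^4=a_{11}v$. This is impossible, as $a_{11}\neq0$.
\end{proof}

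\section{Orbicurves and their index}

\subsection{Orbicurves}\label{ssect-orbicurves}
All curves are smooth, projective and connected over $k$. We denote by $K_x$ the completion of the function field of a curve at a closed point $x$. We describe orbicurves by their branch data, as in \cite{KP}.

\begin{defn}
An \emph{orbicurve} $\Xscr$ consists of a curve $X$ and a finite Galois extension $L_x/K_x$ for each closed point $x\in X$, trivial for almost all $x$. It is \emph{tame} if every $L_x/K_x$ is tame, and \emph{wild} otherwise.

A \emph{cover} $f\colon C\to\Xscr$ by a curve $C$ is a finite separable morphism $f\colon C\to X$ such that $L_{f(y)}$ embeds into $K_y$ over $K_{f(y)}$ for every closed point $y\in C$. It is \emph{\'etale} if all these embeddings are isomorphisms.
\end{defn}

For example, a finite group $\Gamma$ of automorphisms of a curve $Y$ defines an orbicurve $[Y/\Gamma]$. Its underlying curve is $Y/\Gamma$, and the fields $L_x$ are the completions of $k(Y)$.

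\subsection{The index}\label{ssect-index}
Let $h$ be the genus of $X$ and let $e_x\coloneqq[L_x:K_x]$. We write the exponent of the different of $L_x/K_x$ as $e_x-1+\delta_x$. So $\delta_x=0$ at tame points, and $\delta_x$ is as in \S\ref{ssect-setup} at wild points. The \emph{canonical degree} of $\Xscr$ is
\begin{equation}\label{eq-canonical}
\deg\omega_\Xscr\coloneqq 2h-2+\sum_x\Big(1+\frac{\delta_x-1}{e_x}\Big),
\end{equation}
and $\Xscr$ is \emph{hyperbolic} if it is positive. Let $\lambda$ be the least common multiple of the $e_x$. We define the \emph{index} of $\Xscr$ as the integer $c(\Xscr)\coloneqq\lambda\cdot\deg\omega_\Xscr$.

For a cover $f\colon C\to\Xscr$ by a curve of genus $g$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq-RH}
2g-2=\deg f\cdot\deg\omega_\Xscr+\varrho,
\end{equation}
where $\varrho\geqslant0$ is the sum of the exponents of the differents of the extensions $K_y/L_{f(y)}$. Note that $\lambda$ divides $\deg f$. So if $\Xscr$ is hyperbolic, then
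\begin{equation}\label{eq-index}
\frac{\deg f}{\lambda}\cdot c(\Xscr)\leqslant 2g-2
\end{equation}
is an inequality of positive integers, with equality if $f$ is \'etale.

A tame hyperbolic orbicurve satisfies Hurwitz' bound $\deg\omega_\Xscr\geqslant1/42$. As in the study of automorphism groups \cite{Roq,Sti}, only one type of wild orbicurve requires attention. We call a hyperbolic orbicurve \emph{small} if $h=0$, it has exactly one wild point, and at most one further point has $e_x>1$.

\begin{lem}\label{lem-not-small}
Let $\Xscr$ be a hyperbolic orbicurve of index $c$ which is not small. Then $\delta_x\leqslant c+1$ at every wild point $x$. Moreover, $\deg\omega_\Xscr$ is bounded below by a positive constant depending only on $c$.
\end{lem}
\begin{proof}
In \eqref{eq-canonical}, a wild point contributes at least $1$ and any ramified point at least $1/2$. So if $x$ is wild, then $2h$ and the points other than $x$ together contribute at least $1$. Hence $\deg\omega_\Xscr\geqslant(\delta_x-1)/e_x$, which gives $c\geqslant\delta_x-1$.

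By \eqref{eq-delta} and \eqref{eq-tame} we have $e_x\leqslant\delta_x(\delta_x+1)$ at wild points. Thus the non-zero summands in \eqref{eq-canonical} lie in the union of $\{1-1/n\mid n\geqslant2\}$ and a finite set depending only on $c$. This is a well-ordered set of positive numbers, so its finite sums form a well-ordered set as well. Therefore \eqref{eq-canonical} has a least positive value.
\end{proof}

\subsection{Numerical invariants of small orbicurves}\label{ssect-small}
Let $\Xscr$ be small of index $c$. We use the notation of \S\ref{ssect-setup} for the extension at its wild point. Let $n$ be the ramification index at the remaining ramified point, with $n=1$ if there is none. We write $m=\gamma\mu$ and $n=\gamma\nu$ with $\gamma=\gcd(m,n)$. Then
\[
\deg\omega_\Xscr=\frac{\delta-1}{mq}-\frac1n\qquad\text{and}\qquad\lambda=q\gamma\mu\nu,
\]
so the definition of the index becomes
\begin{equation}\label{eq-basic}
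\nu\delta=\mu q+\nu+c .
\end{equation}
As $\mu$ divides $\delta$ by \eqref{eq-tame}, there is an integer $i\geqslant 1$ such that
\begin{equation}\label{eq-i}
i\mu=\nu+c .
\end{equation}
Combining \eqref{eq-basic} with Lem.~\ref{lem-congruence}, we obtain
\begin{equation}\label{eq-cong}
\rt{N_j}\ \text{ divides }\ \nu(b_j+1)+c\qquad\text{for }1\leqslant j\leqslant s .
\end{equation}
The integer on the right is positive, so \eqref{eq-cong} yields upper bounds. We will repeatedly distinguish the following two cases.

\begin{lem}\label{lem-cases}
In the above situation the following holds.
\begin{enumerate}
\item\label{case-one} Suppose that $ib_1\geqslant2$. Set $T\coloneqq\nu(b_1+1)+c$ and $\theta\coloneqq(b_1+1)/(ib_1-1)$. Then
\[
T\,(1-i\theta/q)\leqslant(1+\theta)\,c .
\]
Here $\theta\leqslant 3$ if $i=1$, whereas $\theta\leqslant2$ and $i\theta\leqslant4$ if $i\geqslant2$.
\item\label{case-two} Suppose that $i=b_1=1$. Then $s\geqslant2$, $\mu=\nu+c$ divides $Q-1$, $\nu$ divides $q+1$, and
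\begin{equation}\label{eq-u2}
(u_2-1)(q-Q)\leqslant 2+\frac c\nu\,(q+1).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We have $\delta\geqslant b_1(q-1)$ by \eqref{eq-delta}. Inserting this into \eqref{eq-basic}, multiplying by $i$ and using \eqref{eq-i}, we get $\nu(ib_1-1)q\leqslant cq+iT$. Since $T-c=\theta\nu(ib_1-1)$, the inequality in (\ref{case-one}) follows. The bounds on $\theta$ are immediate.

In case (\ref{case-two}), equation \eqref{eq-basic} reads $\nu\delta=\mu(q+1)$. So $\nu$ divides $q+1$, and $\delta=(1+c/\nu)(q+1)>q-1$, whence $s\geqslant2$. The first two terms of the first sum in \eqref{eq-delta} give $\delta\geqslant q-1+(u_2-1)(q-Q)$, which is \eqref{eq-u2}. Finally, $\mu$ divides $Q-1$ by \eqref{eq-tame}.
\end{proof}

\section{Bounds for wild orbicurves}

We start by bounding the characteristic.

\begin{thm}\label{thm-char}
Let $\Xscr$ be a wild hyperbolic orbicurve of index $c$. Then $p\leqslant4c+3$.
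\end{thm}
\begin{proof}
Suppose that $p>4c+3$, so in particular $p\geqslant11$. Since $\delta_x\geqslant p-1$ at a wild point, $\Xscr$ is small by Lem.~\ref{lem-not-small}.

Assume first that $ib_1\geqslant2$. We have $T\geqslant p$ by \eqref{eq-cong}, and $q\geqslant p$. So Lem.~\ref{lem-cases}(\ref{case-one}) gives $p\leqslant(1+\theta)c+i\theta$. The right hand side is at most $\max(4c+3,3c+4)=4c+3$, a contradiction.

Thus $i=b_1=1$. By \eqref{eq-cong} we have $2\nu+c\geqslant p>4c$, so $c/\nu<2/3$. Moreover $q\geqslant11Q\geqslant121$. If $u_2\geqslant2$, then \eqref{eq-u2} would give $\frac{10}{11}q\leqslant2+\frac23(q+1)$, that is, $q\leqslant11$. Hence $u_2<2$, and Lem.~\ref{lem-second-break} shows that $u_2=1+1/r$ with $r\geqslant11$ and $r^2\leqslant Q$. Now \eqref{eq-u2} reads $\nu(q-Q-2r)\leqslant cr(q+1)$. As $q-Q-2r\geqslant\frac{108}{121}q$ and $q\geqslant11^3$, we get $\nu<\frac98cr$, and therefore
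\begin{equation}\label{eq-size}
2\nu+c<\tfrac52\,cr<pr .
\end{equation}

Since $N_2\geqslant pQ\geqslant pr^2$, the number $pr$ divides $\rt{N_2}$. So by \eqref{eq-cong} it divides $2\nu+c+\nu Q/r$. If $Q>r^2$ then $pr$ divides $Q/r$, and thus also $2\nu+c$, contradicting \eqref{eq-size}. Hence $Q=r^2$, and we can write $2\nu+c=tr$ with $0<t<\frac52c$ and $p\mid t+\nu$. As $2\nu\equiv-c\bmod p$, the prime $p$ divides $2t-c$. But $|2t-c|<4c<p$, so $c=2t$.

It follows that $2\mu=tr+c=t(r+2)$. Since $\mu$ divides $r^2-1$, the number $r+2$ divides $2(r^2-1)$, hence divides $6$. This is absurd.
\end{proof}

\begin{rmk}\label{rmk-sharp}
The bound is sharp. Let $p\geqslant7$ be congruent to $3$ modulo $4$, and let $L$ be generated over $k\rpot\pi$ by $w=\pi^{-1/(2p-2)}$ and a solution of $y^p-y=w^2$. This is a Galois extension with $q=p$ and $m=\delta=2(p-1)$. Taking $n=p+1$ we get $\mu=(p-1)/2$ and $\nu=(p+1)/4$, and \eqref{eq-basic} gives $c=(p-3)/4$.
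\end{rmk}

\subsection{Orbicurves of bounded index}
For the rest of this section we fix $p$ and $c$, and consider small orbicurves of index $c$. We call an invariant \emph{bounded} if it is bounded in terms of $p$ and $c$. We will use the following observation twice.

\begin{lem}\label{lem-powers}
Let $R>1$ and $q$ be powers of $p$ such that $R-1$ divides $2(q+1)$. Then $R\leqslant9$, and $R\leqslant4$ if $p=2$.
\end{lem}
\begin{proof}
Reducing $q$ modulo $R-1$, we may assume that $q\leqslant R/p$. If $p$ is odd we get $R-1\leqslant2R/3+2$. If $p=2$ then $R-1$ is odd, so $R-1\leqslant R/2+1$.
\end{proof}

\begin{prop}\label{prop-tame-part}
The invariants $m$, $n$, $b_1$ and $Q$ are bounded.
\end{prop}
\begin{proof}
It suffices to bound $\nu$ and $b_1$. Indeed, $Q$ is then bounded by \eqref{eq-cong}, $m$ by \eqref{eq-tame}, and $n\leqslant m\nu$.

By \eqref{eq-basic} and \eqref{eq-i} we have $b_1,\mu\leqslant\delta\leqslant(q+1)(c+1)$ and $\nu\leqslant\mu q+c$. So we may assume that $q\geqslant150$. If $ib_1\geqslant2$, then $T$ is bounded by Lem.~\ref{lem-cases}(\ref{case-one}) and we are done.

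Now let $i=b_1=1$, and note that $q-Q\geqslant q/2$. If $u_2\geqslant2$, then \eqref{eq-u2} gives $\nu\leqslant3c$. Otherwise $u_2=1+1/r$ with $r^2\leqslant Q$ by Lem.~\ref{lem-second-break}. Then $q/2-2r\geqslant(q+1)/3$, so \eqref{eq-u2} gives $\nu\leqslant3cr$. Set $R\coloneqq\rt Q\geqslant r$. By \eqref{eq-cong} we can write $2\nu+c=tR$ with $1\leqslant t\leqslant7c$, and then $2\mu=tR+c$. Thus $t^2R^2\equiv c^2\bmod\mu$.

Recall that $Q\equiv1\bmod\mu$. If $R^2=pQ$, then $\mu$ divides the non-zero bounded integer $pt^2-c^2$. If $R^2=Q$, then $\mu$ divides $t^2-c^2$. So $\nu<\mu$ is bounded, unless $t=c$. In that case $2\nu=c(R-1)$, and $\nu$ divides $q+1$. Hence $R\leqslant9$ by Lem.~\ref{lem-powers}, and $\nu\leqslant4c$.
\end{proof}

\begin{prop}\label{prop-index-two}
Assume that $c\leqslant2$ and $\nu\geqslant2$. Then $q$ is bounded.
\end{prop}
\begin{proof}
By Prop.~\ref{prop-tame-part} we may fix $\mu$, $\nu$, $b_1$ and $Q$. We assume that $q$ is large in terms of these, and derive a contradiction.

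From $b_1(q-1)\leqslant\delta$ and \eqref{eq-basic} we get $b_1\leqslant\mu/\nu$. As $\mu$ and $\nu\geqslant2$ are coprime, $\mu>\nu$, and so $i=1$ by \eqref{eq-i}. Thus $\mu=\nu+c$, and $\nu$ is odd if $c=2$. In particular $c/\nu\leqslant2/3$ and $b_1=1$. Since $Qu_2$ is an integer and $q$ is large, \eqref{eq-u2} gives $u_2-1\leqslant c/\nu$. So Lem.~\ref{lem-second-break} applies, and we have
\[
b_2=1+Q/r,\qquad r^2\leqslant Q,\qquad \nu\leqslant cr .
\]
Consequently the integer $S\coloneqq2\nu+c$ has the following properties:
\begin{equation}\label{eq-S}
\begin{cases}
S\text{ is odd and }S\leqslant2r+1&\text{if }c=1,\\
4\mid S\text{ and }S\leqslant4r&\text{if }c=2.
\end{cases}
\end{equation}
Furthermore, $\rt{pQ}$ divides $S+\nu Q/r$ by \eqref{eq-cong}, and $pr$ divides $\rt{pQ}$.

Suppose first that $Q=r^2$. Then $S=tr$ with $p\mid t+\nu$. As $2\mu=tr+c$ and $\mu\mid r^2-1$, we also have $\mu\mid t^2-c^2$. We now apply \eqref{eq-S}.
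\begin{itemize}
\item If $c=1$, then $t=1$. So $p$ divides both $\nu+1$ and $2\nu+1$, which is impossible.
\item If $c=2$ and $p$ is odd, then $t=4$. So $\mu=2r+1$ divides $12$, which is impossible.
\item If $c=2$ and $p=2$, then $t$ is odd, so $t\in\{1,3\}$. As $\mu\geqslant5$ divides $t^2-4$, we get $t=3$ and $\nu=3$. Then $3r=8$, which is impossible.
\end{itemize}

Hence $Q\geqslant pr^2$. Then $\rt{pQ}$ divides $Q/r$, and therefore divides $S$. In particular $pr\mid S$. By \eqref{eq-S} this forces $c=2$, $p=2$ and $\nu+1\in\{r,2r\}$. Since $\nu$ divides $q+1$, Lem.~\ref{lem-powers} shows that $\nu=3$, so $\mu=5$ and $S=8$. From $\rt{2Q}\mid8$ and $5\mid Q-1$ we get $Q=16$. It follows that $r=2$, $b_2=9$ and $u_2=3/2$.

By \eqref{eq-cong}, $\rt{N_2}$ divides $32$. By \eqref{eq-tame}, $[P_2:P_3]$ is a power of $16$. Hence $N_2=256$, and $s\geqslant3$ because $q$ is large. Now $b_3=9+256(u_3-\frac32)\leqslant256u_3$, and the first three terms in \eqref{eq-delta} give
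\[
u_3(q-256)\leqslant qu_3-b_3\leqslant\delta=\tfrac53(q+1).
\]
For large $q$ this implies $u_3<27/16$, that is, $b_3<57$. On the other hand $N_3\geqslant512$, so \eqref{eq-cong} shows that $32$ divides $3b_3+5$. Thus $b_3\equiv9\bmod32$, and we conclude that $b_3=41$. This contradicts Lem.~\ref{lem-41}.
\end{proof}

The case $\nu=1$ is handled by a global argument.

\begin{lem}\label{lem-exact}
Let $f\colon C\to\Xscr$ be a cover of a small orbicurve with $\nu=1$. Then $C$ has a connected cyclic \'etale cover of degree dividing $n$ which is not ordinary.
\end{lem}
\begin{proof}
Choose a coordinate $x$ on $X=\PP^1$ such that the wild point is $\infty$ and any other ramified point is $0$. Since $n$ divides $m$, the divisor of $f^*x$ is divisible by $n$. So adjoining $x_1=x^{1/n}$ to $k(C)$ defines a connected cyclic \'etale cover $C_1\to C$ of degree dividing $n$.

The differential $dx_1$ is non-zero, and it is regular away from the poles of $x_1$. The completion of $k(C_1)$ at a pole contains $L_\infty$, which contains $k\rpot{1/x_1}$. The extension $L_\infty/k\rpot{1/x_1}$ has degree $\mu q$, and its different has exponent $\mu q-1+\delta$. Hence the order of $dx_1$ in $L_\infty$ is $\delta-1-\mu q$, which equals $c>0$ by \eqref{eq-basic}. Thus $dx_1$ is a non-zero regular differential on $C_1$ which is killed by the Cartier operator.
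\end{proof}

\subsection{Curves with ordinary cyclic covers}\label{ssect-U}
By Prop.~\ref{prop-tame-part}, there is an integer $n_0=n_0(p)\geqslant1$ such that $n\leqslant n_0$ for every small orbicurve of index at most two. For $g\geqslant2$, let $U_g\subset\Mscr_g$ be the locus of curves for which every connected cyclic \'etale cover of degree at most $n_0$ and prime to $p$ is ordinary. (The trivial cover is included.) Such covers are parametrised by a finite \'etale cover of $\Mscr_g$, and being ordinary is an open condition, so $U_g$ is open.

By a theorem of Nakajima \cite{Nak} (see also \cite{Zha}), every connected cyclic \'etale cover of degree prime to $p$ of the geometric generic curve of genus $g$ is ordinary. Thus $U_g$ is dense.

\begin{thm}\label{thm-degree}
Let $g\geqslant2$. There is a constant $A=A(p,g)$ such that the following holds for every cover $f\colon C\to\Xscr$ of a hyperbolic orbicurve by a curve of genus $g$.
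\begin{enumerate}
\item\label{deg-large} If $p>8g-5$, then $\Xscr$ is tame and $\deg f\leqslant84(g-1)$.
\item\label{deg-tame} The prime-to-$p$ part of $\deg f$ is at most $A$.
\item\label{deg-two} If $C\in U_g(k)$ and $c(\Xscr)\leqslant2$, then $\deg f\leqslant A$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq-index}, both $c(\Xscr)$ and $\deg f/\lambda$ are at most $2g-2$. So (\ref{deg-large}) follows from Thm.~\ref{thm-char}, Hurwitz' bound and \eqref{eq-RH}.

If $\Xscr$ is not small, then $\deg f$ is bounded in terms of $g$ by Lem.~\ref{lem-not-small} and \eqref{eq-RH}. If $\Xscr$ is small, then $\lambda=q\gamma\mu\nu$, and (\ref{deg-tame}) follows from Prop.~\ref{prop-tame-part}. Under the hypotheses of (\ref{deg-two}) we have $\nu\geqslant2$ by Lem.~\ref{lem-exact}, so $q$ is bounded by Prop.~\ref{prop-index-two}.
\end{proof}

\section{\'Etale correspondences with a core}

\subsection{Cores}
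In this section all curves $C$, $C'$ have genus at least two. An \emph{\'etale correspondence} is a curve $D$ together with finite \'etale morphisms to $C$ and $C'$. It \emph{has a core} if $k(C)\cap k(C')\neq k$ inside $k(D)$. The following lemma is well known (\emph{cf.}~\cite{Moc,Kri}). We include the proof to match our definitions.

\begin{lem}\label{lem-core}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The curves $C$ and $C'$ are Galois commensurable.
\item[(b)] There is an orbicurve $\Xscr$ with \'etale covers $C\to\Xscr$ and $C'\to\Xscr$.
\item[(c)] There is an \'etale correspondence between $C$ and $C'$ which has a core.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be an \'etale cover which is Galois over both curves. Then $\Aut(Y)$ is finite, and (b) holds with $\Xscr=[Y/\Aut(Y)]$.

Given (b), let $D$ be a component of the normalisation of $C\times_XC'$. Its completions are composita of two copies of some $L_x$. As $L_x/K_x$ is Galois, $D$ is \'etale over $C$ and $C'$. This gives (c).

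Assume (c), and set $F\coloneqq k(C)\cap k(C')$. The maximal unramified extension $\Omega$ of $k(D)$ is Galois over both $k(C)$ and $k(C')$, and the group generated by the two Galois groups has fixed field $F$. Since $k(D)/F$ is finite, $\Omega/F$ is algebraic, hence Galois. The Galois closure of $k(D)/F$ therefore lies in $\Omega$, and it defines a cover as in (a).
\end{proof}

\begin{thm}\label{thm-finite}
Let $C$ be a curve of genus $g\geqslant2$ and let $g'\geqslant2$. Assume that $p>8g-5$, or that $C\in U_g(k)$ and $\gcd(g-1,g'-1)=1$. Then up to isomorphism only finitely many curves of genus $g'$ are Galois commensurable with $C$.
\end{thm}
\begin{proof}
Let $C'$ be such a curve, and choose \'etale covers $f\colon C\to\Xscr$ and $f'\colon C'\to\Xscr$. Then $\Xscr$ is hyperbolic by \eqref{eq-RH}, and $c(\Xscr)$ divides both $2g-2$ and $2g'-2$ by \eqref{eq-index}. So under either hypothesis, Thm.~\ref{thm-degree} bounds $\deg f$ independently of $C'$. The same holds for $\deg f'=\frac{g'-1}{g-1}\deg f$.

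As in the proof of Lem.~\ref{lem-core}, we get an \'etale correspondence $D$ of bounded degree over $C$ and $C'$. The Galois closure $Y$ of $D\to C'$ is then an \'etale cover of $C$ of bounded degree. Since $\pi_1(C)$ is topologically finitely generated \cite[Exp.~X]{SGA1}, there are finitely many possibilities for $Y$. Finally, $C'$ is the quotient of $Y$ by a subgroup of the finite group $\Aut(Y)$.
\end{proof}

For $k=\Fpbar$, the next statement is Thm.~\ref{thm-intro-main}.

\begin{cor}\label{cor-main}
There is an infinite set of curves of genus two over $k$, no two of which are Galois commensurable.
\end{cor}
\begin{proof}
The set $U_2(k)$ contains infinitely many isomorphism classes. By Thm.~\ref{thm-finite} with $g=g'=2$, each of them is Galois commensurable with only finitely many others. So the curves can be chosen one after another.
\end{proof}

We finish this section with the case of general curves of higher genus.

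\begin{thm}\label{thm-general}
Let $g\geqslant3$ and $p>8g-5$. There is a closed substack $Z_g\subset\Mscr_g$ of dimension at most $2g-1$ such that for $C\notin Z_g(k)$, every cover $f\colon C\to\Xscr$ of a hyperbolic orbicurve has degree one.
\end{thm}
\begin{proof}
Let $f\colon C\to\Xscr$ be such a cover with $\deg f\geqslant2$. By Thm.~\ref{thm-degree}, $\Xscr$ is tame and $\deg f\leqslant84(g-1)$. In \eqref{eq-RH} we have $\varrho<2g-2<p$, whereas the different of a wild extension has exponent at least $p$. So the extensions $K_y/L_{f(y)}$ are tame, and thus $C\to X$ is tamely ramified.

Let $l$ be the number of points $x$ with $e_x>1$. Then $C\to X$ has $l'$ branch points, where $l\leqslant l'\leqslant l+\varrho$, and $2h-2+l'>0$. Since $\deg\omega_\Xscr\geqslant2h-2+l/2$, we obtain from \eqref{eq-RH} that
\[
3h-3+l'\leqslant2\deg\omega_\Xscr+\varrho+1-h\leqslant2g-1 .
\]
For each of the finitely many triples $(\deg f,h,l')$ that occur, the tame covers with these invariants and ordered branch points are parametrised by a stack of finite type. It is quasi-finite over $\Mscr_{h,l'}$, because the tame fundamental group of a punctured curve is topologically finitely generated \cite[Exp.~XIII]{SGA1}. So it has dimension at most $2g-1$. We take for $Z_g$ the closure of the union of the images of these stacks in $\Mscr_g$.
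\end{proof}

Note that $2g-1<3g-3$, so there are curves outside $Z_g$ over every algebraically closed field of characteristic $p$. The second part of the next corollary shows that they do not satisfy the conjecture of Bogomolov and Tschinkel in equivariant form.

\begin{cor}\label{cor-aut}
In the above situation, let $C\notin Z_g(k)$ and let $D\to C$ be a connected Galois \'etale cover with group $\Gamma$.
\begin{enumerate}
\item We have $\Aut(D)=\Gamma$.
\item Let $Y$ be a curve of genus at least two with an action of $\Gamma$, and let $D\to Y$ be finite, separable and equivariant. Then $Y$ is an intermediate cover of $D\to C$.
\end{enumerate}
\end{cor}
\begin{proof}
For the first claim, apply Thm.~\ref{thm-general} to the cover $C\to[D/\Aut(D)]$, which has degree $[\Aut(D):\Gamma]$. For the second, let $\overline\Gamma$ be the image of $\Gamma$ in $\Aut(Y)$, and apply the theorem to $C\to[Y/\overline\Gamma]$. It shows that $C=Y/\overline\Gamma$.
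\end{proof}

\section{Other cases}\label{sect-other}

Our results leave two questions open. The first concerns the case $g\geqslant3$ and $p\leqslant8g-5$. Here Thm.~\ref{thm-degree} bounds the prime-to-$p$ part of the degree of a cover $C\to\Xscr$, but we do not know whether its $p$-part is bounded. By Prop.~\ref{prop-tame-part}, a counterexample would require small orbicurves with fixed $c$, $m$, $n$, $b_1$ and $Q$, and with arbitrarily large wild inertia.

The second concerns correspondences without a core. These do not factor through any orbicurve, so the arguments above do not apply to them. In particular, the curves in Cor.~\ref{cor-main} may still have common finite \'etale covers. What we have shown is that any such cover defines a correspondence without a core in the sense of \cite{Kri}.

\end{document}
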